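\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Cone deformations by moving one mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elzenaar showed that the cone angle about an ideal arc in the complement of the $n$-stacked Borromean rings can be lowered from $2\pi$ to $0$ through hyperbolic cone manifolds. We give a short proof. The link and the arc are symmetric in three perpendicular mirrors, so each manifold in the family consists of eight copies of one polyhedron, and the deformation moves a single face of that polyhedron. The holonomy and the cusp shapes are read off from a row of circles. The region swept out by the moving face can also be inserted along suitable geodesic surfaces in other manifolds, which gives a short construction of expansion joints.
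\end{abstract}

\maketitle

\section{Introduction}

A cone deformation connects complete hyperbolic structures on two different $3$-manifolds by letting the angle about a geodesic run from $0$ to $2\pi$; see \cite[\S3]{BLP} for the definition of a cone manifold. For a closed geodesic this is Thurston's picture of Dehn filling \cite[Chapter~4]{Thurston}, and there is a general deformation theory \cite{HK,Weiss}. For an arc with both ends in a cusp, the topological operation is the attachment of a $2$-handle. The intermediate manifolds then have infinite volume, and examples have been built by hand \cite{E24,E}.

The main examples of Elzenaar \cite{E} are the \emph{$n$-stacked Borromean rings} $\bb^n\subset\Sph^3$. This link has components $\chi,\alpha_1,\dots,\alpha_n,\mu_1,\dots,\mu_n$, and comes with an arc $\tau$ whose ends lie on $\chi$ (Definition~\ref{def:link}). Put $B^n=\Sph^3\setminus\bb^n$, and let $M^n=B^n\setminus\tau$ be the \emph{$n$-stacked lantern manifold}. Our purpose is to reprove the first main theorem of \cite{E}, together with its refinement on cusp shapes \cite[Theorem~3.5]{E}.

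\begin{mainthm}\label{main1}
For each $n\ge1$ there are complete hyperbolic cone manifolds $N_\theta$, $0\le\theta\le2\pi$, and a real-analytic path $p\colon[0,2\pi]\to\Hom(F_{2n+2},\PSL(2,\CC))$, such that the image of $p(\theta)$ is the holonomy group of $N_\theta$ and the following hold.
\begin{enumerate}
\item For $\theta>0$, $N_\theta$ is supported on $B^n$, has cone angle $\theta$ along $\tau$, and is nonsingular elsewhere.
\item $N_0$ is a complete hyperbolic manifold homeomorphic to $M^n$, in which the meridian of $\tau$ is parabolic.
\item Each $\alpha_j$ and $\mu_j$ is a rank $2$ cusp of $N_\theta$ with perpendicular meridian and longitude. The ratio of longitude to meridian is $\sec^2(\theta/8)$ for $\alpha_1$, is $2$ for $\mu_n$, and is $1$ for the others.
\end{enumerate}
\end{mainthm}

Thus $\alpha_1$ is the only one of these cusps to change shape. Its limiting shape differs from the one printed in \cite{E} when $n>1$; see Remark~\ref{rem:shape}.

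The proof in \cite{E} begins with the case $n=1$, where the two end groups are found by computer algebra. For general $n$ it decomposes $B^n$ into $4n-2$ ideal octahedra, and cuts and reassembles the resulting fundamental domain to put a different cusp at infinity. It then pulls the new domain apart and applies a Poincar\'e polyhedron theorem for cone manifolds. An alternative suggested by a referee \cite[Remark~3.6]{E} uses the global rigidity theorem of Wei\ss\ \cite{Weiss}, but it still needs the decomposition and does not give the cusp shapes.

We use none of these steps. Three mirrors cut $(\Sph^3,\bb^n\cup\tau)$ into eight octants, and $\tau$ runs along an edge of the octant. It is therefore enough to realise one octant as a hyperbolic polyhedron with angle $\theta/4$ at that edge and right angles at the others. We write this polyhedron down. All gluings are by the identity, so completeness is automatic, and the hyperbolicity of $B^n$ is simply the case $\theta=2\pi$.

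The tools are old. The mirror symmetry of the ordinary Borromean rings underlies the Borromean orbifolds of Thurston \cite[Chapter~13]{Thurston} and of Hilden, Lozano and Montesinos \cite{HLM}. Gluing eight copies of a coloured polyhedron goes back to Vesnin \cite{Vesnin} and to Davis and Januszkiewicz \cite{DJ}; see Erokhovets \cite{Erokhovets} for links obtained by colouring. For $n=1$ and $\theta=2\pi$ our polyhedron is the right-angled bipyramid from which Martelli \cite{Martelli} assembles the Borromean rings complement. Closely related circle patterns appear in Purcell's work on augmented $2$-bridge links \cite[\S6.4]{Purcell}. Kerckhoff and Storm \cite{KS} and Yoshida \cite{Yoshida} obtain cone structures by varying the angles of one polyhedron. The deformation itself, and the idea of opening a manifold along a geodesic surface, are Elzenaar's. What we add is the reduction to one explicit moving face.

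The same face gives the second main theorem of \cite{E}, which asserts that there are local structures, called \emph{expansion joints}, along which such deformations can be made in other manifolds.

\begin{mainthm}[Theorem~\ref{thm:joint}]\label{main2}
Let $M$ be a complete orientable hyperbolic $3$-manifold. Let $S\subset M$ be a properly embedded totally geodesic surface, tiled by finitely many mirror images of the triangle with angles $0,0,\pi/2$. Then $M$ admits a cone deformation from angle $2\pi$ to angle $0$ along a family of ideal arcs in $S$ which leaves the metric on $M\setminus S$ unchanged. In the limit, each puncture of $S$ at which exactly one arc ends opens into a thrice-punctured sphere.
\end{mainthm}

This applies to geodesic thrice-punctured spheres and to the concave lenses of \cite{E} made of regular octahedra. We do not treat lenses of irregular octahedra.

\begin{convention}
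Points of $\HH^3$ are pairs $(w,t)$ with $w\in\CC$ and $t>0$. Polyhedra are closed in $\HH^3$ and may have infinite volume. One symbol denotes a face, the circle or line bounding its plane, and the reflection in that plane. Throughout, $\kappa=\cos(\theta/4)\in[0,1]$.
\end{convention}

\section{Stacked Borromean rings and their mirrors}

We start from the diagram given in \cite[Definition~3.1]{E}.

\begin{defn}\label{def:link}
Let $R(a,b)$ be the boundary of $[-a,a]\times[-b,b]$ in the $(x,y)$-plane. The diagram of $\bb^n\cup\tau$ consists of
\[
\alpha_j=R(j-\tfrac12,\,n+\tfrac j2),\qquad \mu_j=R(j,\,j-\tfrac12)\qquad(1\le j\le n),
\]
together with $\chi=R(n+\frac12,n)$ and $\tau=\{0\}\times[-n,n]$. The $\alpha_j$ and $\tau$ pass over the $\mu_k$ where $y>0$ and under them where $y<0$. The $\alpha_j$ pass over $\chi$ where $x>0$ and under it where $x<0$.
\end{defn}

\subsection{The octant}
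Lift the $\alpha_j$ to the plane $\Pi_X=\{z=x\}$ and the $\mu_j$ to $\Pi_Y=\{z=-2y\}$, and leave $\chi$ and $\tau$ in $\Pi_Z=\{z=0\}$. This realises the diagram, because $|x|<|2y|$ at every crossing of an $\alpha_j$ with a $\mu_k$. Going out from the origin along the lines where the planes intersect, we meet the components in the following order:
\begin{equation}\label{eq:order}
\begin{aligned}
\Pi_X\cap\Pi_Y&:\quad \alpha_1,\mu_1,\alpha_2,\mu_2,\dots,\alpha_n,\mu_n;\\
\Pi_Y\cap\Pi_Z&:\quad \mu_1,\dots,\mu_n,\chi;\\
\Pi_Z\cap\Pi_X&:\quad \chi,\alpha_1,\dots,\alpha_n.
\end{aligned}
\end{equation}

Change coordinates linearly so that these are the three coordinate planes. Slide each component linearly along rays from the origin, until it is the ellipse symmetric in the axes with the same intercepts. Curves in a common plane stay nested and nothing moves on the axes, so this is an isotopy fixing $\tau$. Now $\bb^n\cup\tau$ is invariant under reflection in each of the three planes.

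Let $O\subset\Sph^3$ be a closed octant (Figure~\ref{fig}). It is a ball with two corners, the origin $o$ and the point at infinity $o'$. The link meets $\partial O$ in $2n+1$ disjoint arcs, which cut the three walls into faces. Listed outwards from $o$, these are
\[
X_0,\dots,X_n\subset\Pi_X,\qquad Y_0,\dots,Y_n\subset\Pi_Y,\qquad Z,Z'\subset\Pi_Z.
\]
We call $X$, $Y$ or $Z$ the \emph{letter} of the face. The arc $\tau\cap O$ is the edge $X_0\cap Z$, which runs from $o$ to $\chi$. By \eqref{eq:order}, the faces around each arc and corner are, in cyclic order,
\begin{equation}\label{eq:faces}
\begin{gathered}
\alpha_j:\ X_{j-1},Y_{j-1},X_j,Z';\qquad \mu_j:\ Y_{j-1},X_j,Y_j,Z;\\
\chi:\ X_0,Z,Y_n,Z';\qquad o:\ X_0,Y_0,Z;\qquad o':\ X_n,Y_n,Z'.
\end{gathered}
\end{equation}

For a space $P$ with lettered faces, let $D(P)$ be the union of eight copies of $P$ indexed by $(\ZZ/2)^3$, glued as follows. Two copies whose indices differ only in the first, second or third coordinate are glued by the identity along all faces with letter $X$, $Y$ or $Z$ respectively. The mirror symmetry says that
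\begin{equation}\label{eq:double}
B^n=D(O\setminus\bb^n),\qquad M^n=D\bigl(O\setminus(\bb^n\cup\tau)\bigr).
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.95,font=\small]
\foreach \a in {90,210,330} \draw[gray] (0,0)--(\a:2.8);
\draw[thick] plot[domain=0:1,samples=30] ({90+120*\x}:{0.8+0.7*\x});
\draw[thick] plot[domain=0:1,samples=30] ({90+120*\x}:{1.8+0.5*\x});
\draw[thick] plot[domain=0:1,samples=30] ({90-120*\x}:{1.3-0.4*\x});
\draw[thick] plot[domain=0:1,samples=30] ({90-120*\x}:{2.3-0.6*\x});
\draw[thick] plot[domain=0:1,samples=30] ({210+120*\x}:{0.9+1.4*\x});
\draw[ultra thick,red] (0,0)--(210:.9);
\node[red] at (238:.55) {$\tau$};
\node at (150:.6) {$X_0$}; \node at (150:1.6) {$X_1$}; \node at (150:2.5) {$X_2$};
\node at (30:.6) {$Y_0$}; \node at (30:1.55) {$Y_1$}; \node at (30:2.4) {$Y_2$};
\node at (290:1) {$Z$}; \node at (270:2.1) {$Z'$};
\node[fill=white,inner sep=1pt] at (186:1.36) {$\alpha_1$};
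\node[fill=white,inner sep=1pt] at (186:2.2) {$\alpha_2$};
\node[fill=white,inner sep=1pt] at (66:1.22) {$\mu_1$};
\node[fill=white,inner sep=1pt] at (66:2.18) {$\mu_2$};
\node[fill=white,inner sep=1pt] at (300:1.95) {$\chi$};
\end{tikzpicture}

\medskip
\begin{tikzpicture}[scale=1.3,font=\small]
\fill[gray!20] (-4,0)--(-2.828,0) arc (180:135:1.414)--(-4,1)--cycle;
\foreach \c in {(0,1),(1,0),(2,1),(3,0)} \draw[gray!50] \c circle (1);
\draw[gray!50] (-1.414,0) circle (1.414);
\draw (-4,0)--(3,0)--(3,1)--(-4,1);
\draw (-2.828,0) arc (180:135:1.414);
\draw (-.707,1)--(0,0)--(1,1)--(2,0)--(3,1);
\draw[ultra thick,red] (-.707,1)--(-2.414,1);
\node[red,above] at (-1.5,1) {$\tau$};
\foreach \c in {(0,0),(1,1),(2,0),(3,1),(-.707,1),(3,0)} \fill \c circle (.035);
\node[below] at (0,0) {$\alpha_1$}; \node[below] at (2,0) {$\alpha_2$};
\node[above] at (1,1) {$\mu_1$}; \node[above] at (3,1) {$\mu_2$};
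\node[above] at (-.707,1) {$o$}; \node[below] at (3,0) {$o'$};
\node at (-3.4,.5) {$T$}; \node at (-1.5,.5) {$X_0$}; \node at (0,.7) {$Y_0$};
\node at (1,.3) {$X_1$}; \node at (2,.7) {$Y_1$}; \node at (2.72,.3) {$X_2$};
\node[right] at (3,.5) {$Y_2$};
\node[above] at (-3.4,1) {$Z$}; \node[below] at (-3.4,0) {$Z'$};
\end{tikzpicture}
\caption{For $n=2$: the boundary of the octant $O$ with $o$ at the centre (top), and the polyhedron $P_\pi$ seen from $\infty$ (bottom).}\label{fig}
\end{figure}

\subsection{Hyperbolic structure}

\begin{cons}
Take the three lines
\[
Z':\ \im w=0,\qquad Z:\ \im w=1,\qquad Y_n:\ \re w=2n-1,
\]
the row of unit circles
\[
Y_{j-1}:\ |w-(2j-2+i)|=1,\qquad X_j:\ |w-(2j-1)|=1\qquad(1\le j\le n),
\]
and one moving circle
\[
X_0:\ \kappa|w|^2+2\re w=0.
\]
Let $P_\theta$ be the set of points of $\HH^3$ that lie over the half-strip $0\le\im w\le1$, $\re w\le 2n-1$, and on or outside the hemispheres over all these circles. For $\theta<2\pi$ the circle $X_0$ has centre $-1/\kappa$ and radius $1/\kappa$. For $\theta=2\pi$ it is the imaginary axis, and `outside' means $\re w\ge0$.
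\end{cons}

\begin{lem}\label{lem:poly}
There is a homeomorphism, preserving the names of faces, from $P_\theta$ to $O\setminus\bb^n$ if $\theta>0$, and to $O\setminus(\bb^n\cup\tau)$ if $\theta=0$. The dihedral angle between $X_0$ and $Z$ is $\theta/4$, and all other dihedral angles are $\pi/2$.
\end{lem}

\begin{proof}
Look down on $P_\theta$ from $\infty$. Over $\re w>0$ only the unit hemispheres matter, and the highest one over a point is the one with the nearest centre. So the zigzag through $0,\,1+i,\,2,\,3+i,\dots,\,2n-1+i$ divides this part of the floor into the faces $Y_0,X_1,Y_1,\dots,X_n$. Here the floor reaches $\CC$ only at the vertices of the zigzag, which we name $\alpha_j=2j-2$ and $\mu_j=2j-1+i$.

Over $\re w\le0$ only $Y_0$ and $X_0$ matter. They meet above the segment from $0$ to $-\kappa+i$. If $\theta<2\pi$, the part of the half-strip to the left of the circle $X_0$ is uncovered. Its closure in $\CC\cup\{\infty\}$ is a triangle $T$ with sides on $X_0,Z,Z'$, and $T$ touches the face $Y_n$ at $\infty$. If $\theta=2\pi$, put $T=\{\infty\}$.

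The closure of $P_\theta$ is a ball, being convex in the Klein model. It meets the sphere at infinity in $T$ and the points $\alpha_j,\mu_j$. Its remaining vertices are
\[
o=(-\kappa+i,\ \sin(\theta/4)),\qquad o'=(2n-1,\ 1).
\]
The faces around all of these are exactly as in \eqref{eq:faces}, with $T$ in the role of $\chi$. The only change at $\theta=0$ is that the edge $X_0\cap Z$ shrinks to the point $o$, which becomes a corner of $T$.

Now crush $T$ to a point. In $O$, crush each arc of the link to a point, counting $\tau$ as part of $\chi$ if $\theta=0$. Both quotients are balls. In each, two faces share at most one edge, so \eqref{eq:faces} shows that the boundaries are isomorphic cell complexes. Realise the isomorphism cell by cell, extend it over the balls by coning, and delete the crushed points. This is the required homeomorphism.

Consecutive unit circles are perpendicular, since their centres are $\sqrt2$ apart. The circles $X_0$ and $Y_0$ are perpendicular at $0$. Every other edge except $X_0\cap Z$ comes from two perpendicular lines, or from a circle and a line through its centre. Finally, for $\kappa>0$ the circle $X_0$ has radius $1/\kappa$ and its centre lies at distance $1$ below $Z$. So the angle between them has cosine $\kappa$, and this also holds for $\kappa=0$.
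\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
\emph{The cone manifolds.} Put $N_\theta=D(P_\theta)$. By Lemma~\ref{lem:poly} and \eqref{eq:double}, this is homeomorphic to $B^n$ for $\theta>0$ and to $M^n$ for $\theta=0$. Adjacent faces have different letters, so four copies of $P_\theta$ surround each edge and eight surround each finite vertex. The total angle is therefore $\theta$ along $\tau$ and $2\pi$ along every other edge. The link of $o'$ is the round sphere. For $\theta>0$ the link of $o$ is the spherical suspension of a circle of length $\theta$, so $o$ is an ordinary point of the cone geodesic $\tau$. The folding map $N_\theta\to P_\theta$ is proper and $1$-Lipschitz, so $N_\theta$ is complete.

\emph{The holonomy.} Fix a base point inside one copy of $P_\theta$. A path that crosses the faces $R_1,\dots,R_r$ in turn develops into the polyhedron $R_1\cdots R_rP_\theta$. Every sequence of faces occurs, and the path returns to the first copy exactly when each letter occurs an even number of times. Call such words \emph{even}. The holonomy group $G_\theta$ is thus the set of values of even words in the reflections. The meridian of $\tau$ has holonomy $(X_0Z)^2$. This is a rotation through $\theta$ if $\theta>0$, and is parabolic if $\theta=0$, when $X_0$ and $Z$ are tangent. This proves (1) and (2).

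Let $H\le G_\theta$ be generated by the $2n+2$ elements
\begin{equation}\label{eq:gens}
a_j=X_{j-1}X_j,\quad m_j=Y_{j-1}Y_j\quad(1\le j\le n),\qquad c=ZZ',\quad c'=X_0cX_0.
\end{equation}
We claim that every reflection normalises $H$. The product of any two reflections with the same letter lies in $H$. So it suffices, for each generator and each letter, to find one reflection with that letter which conjugates the generator into $H$. Reflections in perpendicular planes commute, and therefore:
\begin{itemize}
\item $a_j$ is inverted by $X_j$, and commutes with $Y_{j-1}$ and $Z'$;
\item $m_j$ is inverted by $Y_j$, and commutes with $X_j$ and $Z$;
\item $c$ is inverted by $Z$, commutes with $Y_n$, and is exchanged with $c'$ by $X_0$.
\end{itemize}
In particular $X_0$ normalises $H$. If $R$ is $Y_0$ or $Z'$, then $R$ commutes with $X_0$, so $Rc'R=X_0(RcR)X_0\in H$. This proves the claim.

Modulo $H$, reflections with the same letter are equal. Reflections with different letters commute modulo $H$, because $X_n,Y_n,Z'$ commute. Hence every even word lies in $H$, and $H=G_\theta$. Let $p(\theta)$ send a basis of $F_{2n+2}$ to the elements \eqref{eq:gens}. Only the reflection $X_0(w)=-\bar w/(1+\kappa\bar w)$ depends on $\theta$, so $p$ is real-analytic on $[0,2\pi]$.

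\emph{The cusps.} Let $v$ be one of the points $\alpha_j,\mu_j$, and send it to $\infty$ by $w\mapsto1/(w-v)$. The four faces at $v$ become the walls over a rectangle, and the eight copies of this rectangle form the cusp torus. By \eqref{eq:faces}, the meridian and longitude are
\[
X_{j-1}X_j\ \text{ and }\ (Y_{j-1}Z')^2\ \text{ at }\alpha_j,\qquad
Y_{j-1}Y_j\ \text{ and }\ (X_jZ)^2\ \text{ at }\mu_j.
\]
They are translations parallel to the two sides of the rectangle. A circle of curvature $k$ through $v$ is sent to a line at distance $k/2$ from $0$. So the product of the reflections in two circles touching externally at $v$ becomes a translation whose length is the sum of their curvatures. The three lines have curvature $0$, the circle $X_0$ has curvature $\kappa$, and the other circles have curvature $1$. Hence every longitude has length $2$. The meridian has length $1+\kappa=2\cos^2(\theta/8)$ at $\alpha_1$, length $1$ at $\mu_n$, and length $2$ at the other cusps. This proves (3).
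\end{proof}

\begin{rem}
A loop in $M^n$ is given by the same even word for every $\theta$, so $p$ defines a path in the character variety of $M^n$. Only two of the generators move. With $c(w)=w+2i$, they are
\[
a_1=\begin{bmatrix}1&0\\-1-\kappa&1\end{bmatrix},\qquad
c'=\begin{bmatrix}1+2i\kappa&2i\\-2i\kappa^2&1-2i\kappa\end{bmatrix}.
\]
The meridian of $\tau$ is $(X_0Z)^2=c'c^{-1}$, which has trace $2-4\kappa^2=-2\cos(\theta/2)$ and is the identity at $\theta=2\pi$.
\end{rem}

\begin{rem}\label{rem:shape}
At $\theta=2\pi$ our cusp shapes agree with \cite[Corollary~3.3]{E}. In \cite[Theorem~3.5]{E} the limiting normalised longitude of $\alpha_1$ is given as $2n-1$, whereas we obtain $1$ at $\theta=0$ for every $n$. No other value is possible, since $N_0$ is geometrically finite with two thrice-punctured spheres as conformal boundary, and so is rigid. We take $2n-1$ to be a misprint; the Dehn filling bound in \cite[Theorem~3.8]{E} corresponds to the value $1$.
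\end{rem}

\section{Geodesic surfaces as expansion joints}

Let $\Delta$ be the face $X_0$ of $P_{2\pi}$. It is a triangle with ideal vertices $\alpha_1,\chi$ and a right angle at $o$, and its sides lie on $Y_0,Z,Z'$. For $\theta<2\pi$, the polyhedron $P_\theta$ is obtained from $P_{2\pi}$ by attaching the \emph{block}
\[
Q_\theta=P_\theta\cap\{\re w\le0\}
\]
along $\Delta$. The block has a \emph{front} $\Delta$, a \emph{back} $X_0$, and three \emph{side faces} $Y_0,Z,Z'$ perpendicular to the front. It does not depend on $n$, and we can attach it elsewhere.

\begin{defn}
A \emph{joint} in a hyperbolic $3$-manifold is a properly embedded totally geodesic surface tiled by finitely many copies of $\Delta$, with neighbouring tiles mirror images in their common side. Four tiles meet at each copy of $o$, so the copies of the side $o\chi$ join up into disjoint complete geodesics. We call these the \emph{seams}.
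\end{defn}

\begin{thm}\label{thm:joint}
Let $S$ be a joint in a complete orientable hyperbolic $3$-manifold $M$. There are complete hyperbolic cone manifolds $M_\theta$, $0\le\theta\le2\pi$, with $M_{2\pi}=M$ and with holonomy real-analytic in $\theta$, such that the following hold.
\begin{enumerate}
\item For $\theta>0$, $M_\theta$ is supported on $M$, has cone angle $\theta$ along each seam, and is nonsingular elsewhere. The manifold $M_0$ is nonsingular and homeomorphic to the complement of the seams.
\item $M\setminus S$ embeds isometrically in $M_\theta$ as a Riemannian manifold. In particular the conformal ends of $M$, and the cusps that miss $S$, are unchanged.
\item A puncture of $S$ containing $k\ge1$ ends of seams opens into a $(k+2)$-punctured sphere in the conformal boundary of $M_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta<2\pi$. Cut $M$ along $S$, so that each tile leaves two copies in the boundary, and attach a block to each copy by its front. Where two boundary tiles share a side, glue the corresponding side faces of their blocks. Also glue the backs of the two blocks that come from the same tile. All gluings between blocks are by the identity. Call the result $M_\theta$.

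Around an edge of a front there are two right angles and an angle $\pi$ from the cut manifold. Every other edge lies in four blocks. So the total angle is $\theta$ at the copies of $X_0\cap Z$ and $2\pi$ elsewhere. A finite vertex of a front is a smooth point, and a finite vertex of a back has the same link as $o\in N_\theta$.

Crushing $T$ as in Lemma~\ref{lem:poly} gives a face-preserving homeomorphism from $Q_\theta$ to $\Delta\times[0,1]$ which is the identity on the front; if $\theta=0$, the edge $o\chi\times\{1\}$ is deleted from the target. So we have inserted an interval bundle over $S$, with the seams removed if $\theta=0$. This proves (1). It also proves (2), because $S$ has finite area and hence lies in the convex core.

Orthogonal projection $Q_\theta\to\Delta$ and distance from the front are $1$-Lipschitz, and they agree across the gluings. Extend them over the cut manifold by the natural map to $M$ and by $0$. Together they give a proper Lipschitz map $M_\theta\to M\times[0,\infty)$, so $M_\theta$ is complete.

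When a path crosses a pair of blocks, everything beyond is displaced by the product of the reflections in the back and the front. In the coordinates of the block this product is $w\mapsto w/(1-\kappa w)$. The holonomy of a fixed loop is therefore a product of constant isometries and copies of this one, and is analytic on $[0,2\pi]$.

Finally, a puncture as in (3) is surrounded by $2k$ tiles. On each side of $S$, the $2k$ corresponding copies of $T$ form a once-punctured disc. Gluing the backs joins the two discs into a sphere, on which the $k$ ends of seams are further punctures when $\theta=0$.
\end{proof}

\begin{ex}
A properly embedded totally geodesic thrice-punctured sphere is a joint. Write it as the double of an ideal triangle, and cut both triangles along the altitude from one puncture. There is a single seam, joining the other two punctures, and each of these opens into a thrice-punctured sphere. The twice-punctured disc bounded by $\alpha_1$ in $B^n$ is such a joint, and it gives back the family $N_\theta$.
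\end{ex}

\begin{ex}
A \emph{concave lens} \cite[Definition~4.1]{E} is a cycle of octahedra with a common vertex $v$, each meeting its two neighbours in opposite faces at $v$. Each of these faces adjoins a \emph{rim face}, which contains the \emph{outer vertex} opposite $v$. Under the hypotheses of \cite[Theorem~4.2]{E}, the lens is embedded and its rim faces are glued to one another, outer vertex to outer vertex.

Suppose the octahedra are regular and ideal. In each one, take the plane of symmetry through $v$ that bisects the rim faces. It cuts out a quadrilateral with angles $0,\pi/2,0,\pi/2$, which is two copies of $\Delta$. It crosses the rim faces and the faces shared with the neighbours perpendicularly, along altitudes, and the gluings match these altitudes. So the quadrilaterals form a joint whose seams run along the rim faces between outer vertices. Theorem~\ref{thm:joint} then gives the conclusion of \cite[Theorem~4.2]{E} for this lens. The statement there does not require regularity, although the figure for its proof assumes it; we make no claim in the irregular case.
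\end{ex}

\begin{thebibliography}{99}

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of $3$-dimensional orbifolds}, Ann. of Math. (2) \textbf{162} (2005), 195--290.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{E24} A. Elzenaar, \emph{Changing topological type of compression bodies through cone manifolds}, arXiv:2411.17940.

\bibitem{E} A. Elzenaar, \emph{Expansion joints in hyperbolic manifolds}, arXiv:2512.00879.

\bibitem{Erokhovets} N. Erokhovets, \emph{Hyperbolic links associated to Hamiltonian subgraphs in simple $3$-polytopes}, arXiv:2512.03017.

\bibitem{HLM} H. M. Hilden, M. T. Lozano and J. M. Montesinos, \emph{On the Borromean orbifolds: geometry and arithmetic}, in Topology '90, de Gruyter, 1992, 133--167.

\bibitem{HK} C. D. Hodgson and S. P. Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 1--59.

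\bibitem{KS} S. P. Kerckhoff and P. A. Storm, \emph{From the hyperbolic $24$-cell to the cuboctahedron}, arXiv:0805.4537.

\bibitem{Martelli} B. Martelli, \emph{Five tori in $S^4$}, arXiv:2401.03460.

\bibitem{Purcell} J. S. Purcell, \emph{Cusp shapes under cone deformation}, J. Differential Geom. \textbf{80} (2008), 453--500.

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem{Vesnin} A. Yu. Vesnin, \emph{Three-dimensional hyperbolic manifolds of L\"obell type}, Siberian Math. J. \textbf{28} (1987), 731--734.

\bibitem{Weiss} H. Wei\ss, \emph{Global rigidity of $3$-dimensional cone-manifolds}, J. Differential Geom. \textbf{76} (2007), 495--523.

\bibitem{Yoshida} K. Yoshida, \emph{Degeneration of $3$-dimensional hyperbolic cone structures with decreasing cone angles}, Conform. Geom. Dyn. \textbf{26} (2022), 182--193.

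\end{thebibliography}

\end{document}
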